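# Phase Transition Temperatures at Next-to-Next-to-Next-to-Leading Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a Higgs model with self-coupling $\lambda\sim g^2$, the symmetry restoration temperature $T_c$ has an expansion in the gauge coupling $g$. Arnold found the correction of order $gT_c$, and dimensional reduction later supplied the correction of order $g^2T_c$. I obtain the complete correction of order $g^3T_c$ for the Abelian Higgs model and the minimal standard model. The missing ingredient was the three-loop contribution of the Debye scale to the Higgs mass, which I compute in closed form. No nonperturbative information is needed beyond the function that already enters at order $g^2T_c$.

---

Consider a gauge theory broken by the potential

$$V=-\mu^2|\Phi|^2+\lambda|\Phi|^4,\qquad \lambda\sim g^2. \tag{1}$$

At weak coupling its transition temperature obeys

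$$\mu^2/T_c^2=a_2g^2+a_3g^3+a_4g^4+a_5g^5+\cdots, \tag{2}$$

where the coefficients depend on ratios of couplings and, from $a_4$ on, on $\ln g$. Weinberg and Dolan and Jackiw [1] found $a_2$. Arnold [2] found $a_3$ by summing ring diagrams, and noted that perturbation theory fails at the next order. Dimensional reduction [3–5] confines that failure to one function of a three-dimensional theory, which can be measured on the lattice [6,7]. This fixes $a_4$ and underlies the standard model crossover temperature $159.5\pm1.5$ GeV [7].

The contribution of momenta of order $T$ has recently been carried to order $g^6$ [8,9]. It contains only even powers of $g$, however. The coefficient $a_5$ comes from momenta of order $gT$, whose effect on the Higgs mass has, to my knowledge, been computed only through two loops [4,10,11]. The three-loop potential of Ref. [12] applies to the theory in which the Debye-screened fields have already been removed.

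I shall compute the three-loop term and so complete $a_5$. Two of its seven parts follow from work on the pressure, by Gynther and Vepsäläinen [13] and by Laine and Meyer [10]. The other five are new.

Section 1 reviews the effective theories, and section 2 gives the three-loop mass. Sections 3 and 4 contain the results for $T_c$, eqs. (27) and (29). The longer integrals are evaluated in two appendices.

## 1. Review of the Effective Theories

### 1.1 The scale $gT$

Integrating out momenta of order $T$ leaves the three-dimensional theory [3,4]

$$\mathcal L=\tfrac14F_{ij}^2+|D_i\Phi|^2+m_3^2|\Phi|^2+\lambda_3|\Phi|^4+\tfrac12(D_iA_0)^2+\tfrac12M_a^2A_0^aA_0^a+\Phi^\dagger t^{ab}\Phi\,A_0^aA_0^b. \tag{3}$$

Here $t^{ab}=\frac12\{T^a,T^b\}$, and the generators include the couplings $g_3\simeq g\sqrt T$. The Debye masses $M_a\sim gT$ need no counterterm at order $g^4T^2$.

Label the factors U(1) and SU(2) by $\alpha=1,2$, with dimensions $d_\alpha$. Let $n$ be the number of complex components of $\Phi$, $C_\alpha$ its Casimir, $S_\alpha=nC_\alpha/d_\alpha$ its index, and $N_\alpha$ the adjoint Casimir. Put $C=\sum C_\alpha$. Summing over $a\in\alpha$ and $b\in\beta$, define $t^{ab}t^{ab}=K_{\alpha\beta}$ and $(\Phi^\dagger t^{ab}\Phi)^2=Q_{\alpha\beta}|\Phi|^4$. Then

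$$K_{\alpha\beta}=C_\alpha C_\beta-\tfrac14\delta_{\alpha\beta}N_\alpha C_\alpha,\qquad (n+1)Q_{\alpha\beta}=K_{\alpha\beta}+\delta_{\alpha\beta}S_\alpha C_\alpha. \tag{4}$$

The Abelian Higgs model has $n=1$ and $C_1=e_3^2$. The standard model has $n=2$, $C_1=g_3'^2/4$, $C_2=3g_3^2/4$ and $N_2=2g_3^2$. In both, $N_1=0$. Below, $\sum$ runs over all group labels present.

### 1.2 The scale $g^2T$

Near $T_c$ the Higgs field is much lighter than $A_0$. Integrating out $A_0$ leaves the first four terms of (3) with new parameters. Write

$$u_{\alpha\beta}=\frac1{M_\alpha+M_\beta},\qquad L_{\alpha\beta}=\ln\frac{\Lambda}{M_\alpha+M_\beta},$$

where $\Lambda$ is the $\overline{\rm MS}$ scale, and let $u_\alpha=u_{\alpha\alpha}$ and $L_\alpha=L_{\alpha\alpha}$. The known results are [4,10]

$$\bar g_\alpha^2=g_{3\alpha}^2\Big(1-\frac{N_\alpha u_\alpha}{24\pi}\Big),\qquad \bar\lambda=\lambda_3-\frac1{4\pi}\sum Q_{\alpha\beta}u_{\alpha\beta}, \tag{5}$$

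and the first two loop corrections in

$$\bar m^2=m_3^2+\frac{\Pi_1}{4\pi}+\frac{\Pi_2}{(4\pi)^2}+\frac{\Pi_3}{(4\pi)^3}+\cdots, \tag{6}$$

$$\Pi_1=-\sum d_\alpha h_\alpha M_\alpha,\qquad \Pi_2=\sum C_\alpha N_\alpha\big(\tfrac32L_\alpha+\tfrac12\big)-2\sum K_{\alpha\beta}\big(L_{\alpha\beta}+\tfrac12\big). \tag{7}$$

Here $h_\alpha$ is the coefficient of $|\Phi|^2A_0^aA_0^a$, equal to $C_\alpha/d_\alpha$ at leading order. The mass runs as $\Lambda\,d\bar m^2/d\Lambda=-f/(4\pi)^2$, where

$$f=4(n+1)\lambda_3(C-\lambda_3)-3C^2+\sum C_\alpha\big(\tfrac72N_\alpha-S_\alpha\big) \tag{8}$$

is evaluated with the barred couplings.

By dimensional analysis, the transition of this theory lies at

$$\bar m^2(\Lambda=\bar g^2)=\bar g^4\,y_c, \tag{9}$$

where $y_c$ is a nonperturbative function of ratios of the barred couplings. Since $d\bar m^2/d\ln T\sim g^2T^2$, finding $T_c$ through order $g^3T_c$ requires both sides through order $g^5T^2$. The only unknown term of that size is $\Pi_3\sim g_3^6/M$.

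## 2. The Higgs Mass at Three Loops

### 2.1 Method

I match the pole of the Higgs propagator in $d=3-2\epsilon$ dimensions, expanding in all light scales before integrating [5]. Graphs without an $A_0$ loop are then scaleless and vanish.

Treat $m_3^2+\Pi_1/4\pi$ as a single mass insertion. By (9), it is of order $g^4T^2$ near $T_c$. Graphs containing this insertion begin at two loops, as does wave function renormalization, so both change $\bar m^2$ only at order $g^6T^2$. Thus $\Pi_3$ is the sum of the one-particle irreducible three-loop graphs at zero momentum, with massless Higgs lines that carry no $A_0$ tadpoles.

The measure $\int_k$ is the $\overline{\rm MS}$ measure multiplied by $4\pi$. In three dimensions,

$$\int_kF=\{k^2F\},\qquad \{F\}\equiv\frac2\pi\int_0^\infty F\,dk,$$

with power divergences dropped. The tadpole, massive bubble and massless bubble are then

$$I=-M,\qquad B(k)=\frac1k\arctan\frac k{M_\alpha+M_\beta},\qquad G(k)=\frac\pi{2k}.$$

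Let $P_{ij}$ be the transverse projector. A Higgs loop contributes $S_\alpha k^2G\,P_{ij}/(d-1)$ to the gauge self-energy. An $A_0$ loop contributes $N_\alpha\Omega P_{ij}$, where

$$(d-1)\,\Omega=(d-2)I+\tfrac12(k^2+4M^2)B.$$

Until the poles are subtracted, $u$ means the exact $d$-dimensional $B(0)$, and $L$ includes an additional $1/4\epsilon$. In any dimension, $\Omega\to uk^2/6$ as $k\to0$.

The Gamma-function formula for massless bubbles gives

$$\int_q\frac{k^{2(l+m-2)}}{q^{2l}(q+k)^{2m}}=\gamma_{lm}G,\qquad (\gamma_{21},\gamma_{22},\gamma_{31},\gamma_{32})=(2,6,1,10)\,\epsilon+O(\epsilon^2), \tag{10}$$

$$\int_q\frac{4\,q\cdot P(k)\cdot q}{q^4(q+k)^2}=(d-1)G. \tag{11}$$

It also shows that the region $k<\kappa$ contributes $-[1/4\epsilon+\ln(\Lambda/\kappa)+\frac12]$ to $\int_kG/k^2$, and that the region $k>\kappa$ contributes the opposite. Treating the divergent end of each integral in this way, and the rest in three dimensions, I find

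$$X\equiv\int_k\frac{BG}{k^2}=-u\big(L-\tfrac12\big),\qquad Y\equiv\int_k\frac{\Omega G}{k^4}=-\frac u6\big(L-\tfrac56\big), \tag{12}$$

$$\int_kBG=(I_\alpha+I_\beta)\big(L+\tfrac32\big),\qquad \int_k\frac{\Omega G}{k^2}=-2M^2u(L+1). \tag{13}$$

The parameter $\bar m^2$ is gauge independent, and I compute it in Landau gauge. There a Higgs leg of zero momentum cannot emit a single gauge boson, so both external legs end on quartic vertices.

### 2.2 Both legs on one vertex

These graphs sum to

$$\sum\frac{C_\alpha}{d_\alpha}\langle A_0^2+A_i^2\rangle_\alpha+\frac{2(n+1)}n\lambda_3\langle|\Phi|^2\rangle.$$

**(a) The $A_0$ condensate** is $2\,\partial/\partial M_\alpha^2$ of the three-loop vacuum energy [5,13],

$$\sum d_\alpha N_\alpha^2M_\alpha\Big(\frac{89}{24}-\frac{11}6\ell+\frac{\pi^2}6\Big)-\frac12\sum d_\alpha S_\alpha N_\alpha\int_k\frac{\Omega G}{k^2}-n\sum K_{\alpha\beta}\int_kBG, \tag{14}$$

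where $\ell=\ln2$. Differentiating before taking $\epsilon\to0$ gives

$$\Pi_a=\sum C_\alpha N_\alpha u_\alpha\Big[N_\alpha\Big(\frac{89}{12}-\frac{11}3\ell+\frac{\pi^2}3\Big)+S_\alpha\big(L_\alpha-\tfrac12\big)\Big]+4\sum S_\alpha K_{\alpha\beta}u_\alpha\big(L_{\alpha\beta}+\tfrac12\big). \tag{15}$$

**(b) The Higgs condensate** comes from a Higgs loop spanned either by an $A_0$ bubble or by a gauge line containing $\Omega$. By (10) and (11),

$$\langle|\Phi|^2\rangle/n=2\gamma_{21}\sum K_{\alpha\beta}X-(d-1)\sum C_\alpha N_\alpha Y.$$

This reproduces eq. (5.7) of Ref. [10], and it gives

$$\Pi_b=2(n+1)\lambda_3\Big[-\sum K_{\alpha\beta}u_{\alpha\beta}+\tfrac13\sum C_\alpha N_\alpha u_\alpha\big(L_\alpha-\tfrac{13}{12}\big)\Big]. \tag{16}$$

**(c) The gauge field condensate** receives $2S_\alpha N_\alpha Y$ per gauge boson from the ring with one Higgs loop and one $A_0$ loop. The graphs without Higgs lines give $N_\alpha^2\mathcal A$, which is computed in Appendix A. Thus

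$$\Pi_c=\sum C_\alpha N_\alpha(2S_\alpha Y+N_\alpha\mathcal A),\qquad \mathcal A=u\Big(\frac{11}{12}L-\frac{1633}{720}+\frac95\ell-\frac{7\pi^2}{24}\Big). \tag{17}$$

### 2.3 Legs on different vertices

These graphs are the irreducible part of $-\int\langle JJ^\dagger\rangle$, where $J$ is the sum of

$$J_0=t^{ab}\Phi A_0^aA_0^b,\qquad J_A=t^{ab}\Phi A_i^aA_i^b,\qquad J_\lambda=2\lambda_3|\Phi|^2\Phi.$$

At three loops there is either one further quartic vertex or two cubic ones. There must be an $A_0$ loop, and a loop through a single $J_0$ and a single cubic vertex vanishes because its integrand is odd. Four cases remain.

**(d) $J_0J_\lambda$.** The scalar sunset is $-4(n+1)\lambda_3^2\int G/k^2$. Replacing either of its vertices by the $A_0$ bubble $-QB(k)$ gives

$$\Pi_d=8(n+1)\lambda_3\sum Q_{\alpha\beta}X. \tag{18}$$

**(e) $J_AJ_A$.** The gauge sunset is $-2\sum K_{\alpha\beta}\int{\rm tr}[P(k)P(q)]/[k^2q^2(k+q)^2]$. By (11), its $q$ integral is $\frac34(d-1)G$. Inserting $\Omega$ in either gauge line gives

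$$\Pi_e=3(d-1)\sum K_{\alpha\beta}N_\alpha Y=-\sum K_{\alpha\beta}N_\alpha u_\alpha\big(L_\alpha-\tfrac{13}{12}\big). \tag{19}$$

**(f) $J_0J_A$.** The $A_0$ pair converts into two gauge bosons. Appendix B gives

$$\Pi_f=N_2K_{22}u_2(\pi^2-6). \tag{20}$$

**(g) $J_0J_0$.** The sunset $-2\sum K_{\alpha\beta}\int B/k^2$ can be corrected in three ways. The Higgs line can scatter from an $A_0$ line at a third $t^{ab}$ vertex, with $2^3$ contractions. It can acquire the self-energy $-(d-1)Ck^2G$. Finally, a gauge line can end on an $A_0$ line. In that order, the contributions are

$$\Pi_g=8\sum_{abc}t^{ab}t^{bc}t^{ca}E(M_a;M_b,M_c)+4C\sum K_{\alpha\beta}u_{\alpha\beta}\big(L_{\alpha\beta}-\tfrac34\big)-2N_2(K_{22}W_{22}+K_{21}W_{21}), \tag{21}$$

where

$$E(a;b,c)=\Big\{\frac{\arctan(p/b)\arctan(p/c)}{p^2+a^2}\Big\}.$$

At most two distinct masses occur, and

$$aE(a;b,b)=\frac{\pi^2}4-2bE(b;a,b)=\eta(a/b),\qquad \eta(r)\equiv\frac{\pi^2}{12}+{\rm Li}_2\Big(\frac{r-1}{r+1}\Big). \tag{22}$$

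The first equality follows by integrating the derivative of a product of three arctangents. For the value, put $\theta=\arctan(p/b)$, insert $\theta^2=\pi^2/12+\sum_{j\ge1}(-1)^j\cos(2j\theta)/j^2$, and take the residue at $p=ia$.

With $M=M_2$ and $M'=M_1$, Appendix B gives

$$\begin{aligned}
W_{22}&=\frac1{2M}\Big(3-4\ell+\frac{2\pi^2}3\Big),\\
W_{21}&=\frac{\pi^2}{4M}-\Big(\frac1M+\frac1{M'}\Big)\eta\Big(\frac{M'}M\Big)+\frac1{M+M'}\Big(5+2\ln\frac{M+M'}{2M}\Big).
\end{aligned} \tag{23}$$

### 2.4 Cancellation of poles

The three-loop mass is

$$\Pi_3=\Pi_a+\Pi_b+\Pi_c+\Pi_d+\Pi_e+\Pi_f+\Pi_g. \tag{24}$$

Using (4), the coefficient of $1/4\epsilon$ in this sum is

$$4(n+1)(C-2\lambda_3)\sum Q_{\alpha\beta}u_{\alpha\beta}+\tfrac16\sum C_\alpha N_\alpha u_\alpha\big[4(n+1)\lambda_3-6C+7N_\alpha-2S_\alpha\big].$$

This equals $-4\pi$ times the change in (8) produced by the shifts (5). The poles therefore cancel against the mass counterterm of the low-energy theory, separately for every group structure.

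The shifts (5) hold in $d$ dimensions with the exact $u$, so this cancellation leaves no finite remainder. The renormalized $\Pi_3$ is (24) with $u$ and $L$ as defined in section 1.2.

## 3. The Critical Temperature

For the Abelian Higgs model, (24) reduces to

$$\Pi_3=\frac{e_3^4}M\Big[e_3^2\Big(4L-\frac12+\frac{2\pi^2}3\Big)+\lambda_3(2-8L)\Big],\qquad L=\ln\frac\Lambda{2M}. \tag{25}$$

Take $e$, $\lambda$ and $\mu^2$ to be $\overline{\rm MS}$ parameters at the scale $4\pi T\exp(-\gamma_E)$, and put $x=\lambda/e^2$. The parameters of (3) are [8,14]

$$\begin{aligned}
m_3^2&=-\mu^2+e^2T^2\Big(\frac14+\frac x3\Big)+\frac{e^4T^2}{(4\pi)^2}\Big[-\frac29+\frac{2x}3-(6-8x+8x^2)\Big(\ln\frac{3T}\Lambda+c\Big)\Big],\\
M^2&=\frac{e^2T^2}3\Big[1+\frac{\frac73e^2+4\lambda-12\mu^2/T^2}{(4\pi)^2}\Big],\qquad
h=e^2T\Big[1+\frac{\frac43e^2+8\lambda}{(4\pi)^2}\Big],
\end{aligned} \tag{26}$$

where $c=\frac12[\ln(8\pi/9)+\zeta'(2)/\zeta(2)-2\gamma_E]\simeq-0.3487$.

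Inside $M^2$, the ratio $\mu^2/T^2$ may be replaced by its leading value $e^2/4+\lambda/3$. This gives

$$hM=\frac{e^3T^2}{\sqrt3}\Big[1+\frac{e^2(1+8x)}{(4\pi)^2}\Big].$$

By (5), the argument of $y_c$ is $x-\sqrt3e/8\pi$. Substituting into (9) and writing $\hat y=(4\pi)^2y_c$, I find

$$\boxed{\begin{aligned}
\frac{\mu^2}{T_c^2}={}&e^2\Big(\frac14+\frac x3\Big)-\frac{\sqrt3\,e^3}{12\pi}\\
&+\frac{e^4}{(4\pi)^2}\Big[-\frac{11}9+\frac{2x}3-(6-8x+8x^2)\Big(\ln\frac3e+c\Big)-2\ln\frac{\sqrt3\,e}2-\hat y(x)\Big]\\
&+\frac{\sqrt3\,e^5}{(4\pi)^3}\Big[(4-8x)\ln\frac{\sqrt3\,e}2+\frac{2\pi^2}3-\frac56-\frac{2x}3+\frac12\hat y'(x)\Big]+O(e^6).
\end{aligned}} \tag{27}$$

The first line is Arnold's result (his quartic coupling is $6\lambda$). The second follows from known dimensional reduction, and the third is new. At a point where $y_c$ is not smooth, $\hat y$ should be left unexpanded at its shifted argument.

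### 3.1 Size of the neglected terms

Orders are quoted up to logarithms. In either model, the following contributions to (9) have been left out.

- The three-loop part of $m_3^2$ is of order $g^6T^2$.
- Four-loop Debye-scale graphs are of order $g_3^8/M^2\sim g^6T^2$.
- Corrections of relative order $g^2$ to the couplings change $\Pi_2$ and $\bar g^4y_c$ by $g^6T^2$.
- The $A_0^4$ couplings are of order $g^4T$. They first enter at two loops, multiplied by $h$, and give $g^6T^2$.
- Higher-dimensional operators such as $|\Phi|^6$ and $(DF)^2$ are generated with coefficients proportional to $M^{-3}$. They change $y_c$ by $(g_3^2/M)^3$ and give $g^7T^2$. Those generated at the scale $T$ are no larger.

The remaining error in $T_c$ is therefore of order $g^4T_c$.

### 3.2 Order of the transition

Eq. (9) locates the true transition, whether it is first or second order. For a crossover, $y_c$ depends on the observable chosen, and I take the peak of the $|\Phi|^2$ susceptibility, as in Ref. [7]. The peak has width $g^2T_c$, so smooth factors of $T$ in the normalization move it only by $g^4T_c$.

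The analysis does not cover strong transitions with $\lambda\lesssim g^3$. There the field-dependent part of the $A_0$ mass cannot be treated as a perturbation.

## 4. The Minimal Standard Model

In this model $t^{ab}=g_3^2\delta^{ab}/4$, $t^{a0}=g_3g_3'\tau^a/4$ and $t^{00}=g_3'^2/4$, where $0$ labels hypercharge. Write $L=L_2$, $L'=L_1$, $L_+=L_{12}$, $\eta=\eta(M'/M)$ and $\tilde\eta=\eta(M/M')$. Then (24) becomes

$$\boxed{\begin{aligned}
\Pi_3={}&\frac{g_3^6}{2M}\Big[\frac{61}{16}L+\frac{10513}{960}-\frac{13}5\ln2+\frac{\pi^2}{16}\Big]+\frac{g_3'^6}{2M'}\Big[\frac3{16}L'+\frac1{64}+\frac{\pi^2}{48}\Big]\\
&+g_3^4g_3'^2\Big[\frac{24L_+-12L+29-12\pi^2+48\eta}{128M}+\frac{9\eta}{8M'}+\frac{84L_+-48L-147}{32(M+M')}\Big]\\
&+g_3^2g_3'^4\Big[\frac{24L_++12L'+3+12\pi^2-48\tilde\eta}{128M'}+\frac{3\tilde\eta}{8M}+\frac{12L_+-9}{32(M+M')}\Big]\\
&-\lambda_3\Big[g_3^4\frac{12L+17}{16M}+g_3^2g_3'^2\frac{12L_++3}{4(M+M')}+g_3'^4\frac{12L'-3}{16M'}\Big].
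\end{aligned}} \tag{28}$$

Count $g'$, the strong coupling $g_s$ and the top Yukawa coupling $g_{\rm y}$ as order $g$. A top loop couples $|\Phi|^2$ to the temporal gluons with strength $h_s=-2g_s^2g_{\rm y}^2T/(4\pi)^2$ [15]. Their Debye mass is $M_s=\sqrt2g_sT$, so they contribute at this order only through $\Pi_1$.

With an error of order $g^4T_c$, the transition temperature is thus the solution of

$$m_3^2-\frac{3h_2M+h_1M'+8h_sM_s}{4\pi}+\frac{\Pi_2}{(4\pi)^2}+\frac{\Pi_3}{(4\pi)^3}=\bar g^4\,y_c\Big(\frac{\bar\lambda}{\bar g^2},\frac{g_3'^2}{\bar g^2}\Big) \tag{29}$$

at $\Lambda=\bar g^2$. The inputs from the scale $T$ are $m_3^2$, $M^2$ and $M'^2$ at two loops, and $h_1$ and $h_2$ at one loop. All of these are published [4,10,11,13,15]. In $\Pi_2$, $\Pi_3$ and (5), leading-order parameters suffice, with $M^2=\frac{11}6g_3^2T$ and $M'^2=\frac{11}6g_3'^2T$.

For an estimate of the size, take $g_3^2=\Lambda=0.40\,T$, $g_3'^2=0.125\,T$ and $\lambda_3=0.115\,T$. The one-, two- and three-loop electroweak terms of (6) are then

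$$-2.2\times10^{-2}\,T^2,\qquad -2.0\times10^{-3}\,T^2,\qquad +5.3\times10^{-5}\,T^2.$$

Use $\delta T_c/T_c\simeq-\delta\bar m^2/m_H^2$, with $T_c=160$ GeV and $m_H=125$ GeV. The three terms shift $T_c$ by about $+6$ GeV, $+0.5$ GeV and $-0.014$ GeV. The Debye-scale series converges well, and its three-loop term is only about one percent of the uncertainty quoted in Ref. [7].

## Appendix A. The gauge field condensate

Give the transverse gauge propagator a mass $m$. Then $\langle A_i^2\rangle$ is $2\,\partial/\partial m^2$ of the vacuum energy at $m=0$. So $\mathcal A$ follows from the vacuum graphs proportional to $d_\alpha N_\alpha^2$ on multiplying each integrand by $-2\sum1/k^2$, summed over its gauge lines. I also evaluate the vacuum graphs themselves, as a check.

Set $M=1$. In the appendices $a,b,c$ are the squares of three momenta that sum to zero, and

$$s=a+b+c,\qquad \Delta=2(ab+bc+ca)-a^2-b^2-c^2.$$

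### A.1 Integrals

Let $D=p^2+1$, $\theta=\arctan p$ and $j_m(p)=\int_k1/[k^{2m}D(p+k)]$. Expanding $B$ in one of its masses and keeping the even powers gives

$$j_0=-1,\qquad j_1=\theta/p,\qquad j_2=-1/D^2,\qquad j_3=(2-D)/D^4.$$

The same integral with numerator $k_i$ equals $-p_i\beta_m/2p^2$, where $\beta_m=Dj_m+j_{m-1}$. Define

$$T_{lm}=\int_p\frac{j_lj_m}D,\qquad V_{lm}=\int_p\frac{\beta_l\beta_m}{p^2D},\qquad U_{lm}=\int_{pkq}\frac1{k^{2l}q^{2m}D_1D_2D_3D_4},$$

where $D_1,\dots,D_4$ have momenta $p$, $p+k$, $p+k+q$ and $p+q$.

Let $C_0$ be the scalar $A_0$ triangle with legs $a,b,c$. Then

$$\int\frac{C_0}{a^lb^m}=T_{lm},\qquad \int\frac{c\,C_0}{a^lb^m}=T_{l-1,m}+T_{l,m-1}-\tfrac12V_{lm},\qquad \int\frac{C_0}{abc}\equiv T_{111}.$$

Also $U_{l0}=\int B^2/k^{2l}$ and $U_{l,-1}=2T_{l0}-\frac12U_{l-1,0}-2U_{l0}$. The triangle rule of integration by parts [16] reduces the remaining integrals:

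$$(d-4)U_{l1}=2\int_k\frac{B\dot B}{k^{2l}}-2\int_p\frac{j_1\dot j_l}D,\qquad (d-4)T_{111}=\int_p\frac{j_1\dot j_1}D-\int_k\frac{\dot BG}{k^2}.$$

A dot squares one massive propagator, so

$$\dot B=\frac1{2(k^2+4)},\qquad \dot j_1=\frac1{2D},\qquad \dot j_2=\frac1{2D^2}-\frac2{D^3},\qquad \int_k\frac{\dot BG}{k^2}=-\frac12\frac{\partial X}{\partial M^2}=-\frac u4(L+1).$$

The one-dimensional integrals needed are

$$\{D^{-m}\}=1,\tfrac12,\tfrac38,\tfrac5{16}\quad(m=1,\dots,4),\qquad \{p\theta D^{-m}\}=\frac{\{D^{-m}\}}{2m-2}\quad(m\ge2),$$

$$\{\theta/pD\}=\ell,\quad \{\theta/p^3\}=-\tfrac12,\quad \{\theta/p^5\}=\tfrac14,\quad \{\theta^2/D\}=\tfrac{\pi^2}{12},\quad \{\theta^2/D^2\}=\tfrac{\pi^2}{24}-\tfrac14,$$

$$\{\theta^2/p^2\}=2\ell,\quad \{\theta^2/p^4\}=-\tfrac13-\tfrac23\ell,\quad \{\theta^2/p^6\}=\tfrac3{10}+\tfrac25\ell,\quad \{\theta^2+2p\theta/D\}=-2.$$

In units of $u$, these give

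$$T_{11}=\tfrac{\pi^2}6,\quad T_{20}=\tfrac14,\quad T_{21}=-\tfrac3{16},\quad V_{21}=1,\quad T_{111}=-\tfrac14\big(L+\tfrac32\big),$$

$$U_{10}=2\ell,\quad U_{20}=-\tfrac1{12}-\tfrac16\ell,\quad U_{11}=\tfrac12(1-\ell),\quad U_{21}=\tfrac18\ell-\tfrac16.$$

The vacuum check also uses $T_{10}=-2(L+1)$, $V_{11}=-8L-10$ and $U_{00}=-8(L+2-\ell)$. These follow from the standard sunset and basketball integrals [5,17].

### A.2 Graphs

**1. Two $A_0$ loops.** The vacuum graph is $-\frac14(d-1)\int\Omega^2/k^4$, and $\mathcal A_1=2\int\Omega^2/k^6$.

**2. An $A_0$ loop and a gauge or ghost loop.** The square of the transversely projected three-gluon vertex is

$$\mathcal V=\Delta\Big[(d-2)\Big(\frac1a+\frac1b+\frac1c\Big)+\frac{s^2}{4abc}\Big].$$

With $a=k^2$, the vacuum graph is

$$\int_k\frac\Omega{a^2}\Big[\frac14\int\frac{\mathcal V}{bc}+\frac18aG\Big],$$

where the last term is the ghost loop. Eq. (10) gives

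$$\int\frac{\mathcal V}{bc}=\big(5-\tfrac{23}2\epsilon\big)aG,\qquad \int\frac{\mathcal V}{b^2c}=\big(5-\tfrac12\epsilon\big)G.$$

Hence $\mathcal A_2=-(\frac{21}2-12\epsilon)Y$.

**3. An $A_0$ triangle joined to a three-gluon vertex.** The vacuum graph is $-\frac1{12}\int\mathcal N/abc$, where $\mathcal N$ is the contraction of the two vertices through three projectors.

The longitudinal parts follow from Ward identities. Contracting with the momentum of leg $c$ turns the three-gluon vertex into $bP_b-aP_a$, and the triangle into $2\Omega(b)P_b-2\Omega(a)P_a$. Adding the unprojected contraction gives

$$\mathcal N=s\big[B(a)+B(b)+B(c)-(4+\tfrac s2)C_0\big]+2\sum_{\rm cyclic}\Omega(a)\,\rho,$$

$$\rho=-(d-1)\Big[\frac{a-b}c+\frac{a-c}b\Big]+\frac{\Delta(a-b-c)}{4abc}.$$

By (10), $\int\rho/bc=-(\frac12+\frac{13}2\epsilon)G$ and $\int a\rho/b^2c=-(\frac14+\frac{39}4\epsilon)G$. The vacuum graph is therefore

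$$-\tfrac1{12}\Big[3\int BG-(3+39\epsilon)\int\frac{\Omega G}{k^2}-12T_{11}-6T_{10}+\tfrac34V_{11}\Big],$$

and

$$6\mathcal A_3=(9+12\epsilon)X-(6+156\epsilon)Y-12T_{111}-24T_{21}-\tfrac{21}2T_{11}-6T_{20}+\tfrac32V_{21}.$$

The last four graphs come from the quartic term in $A_i$ of the one-loop $A_0$ determinant. Crossed contractions carry a relative group factor $\frac12$.

**4, 5. Two uncrossed gauge lines, without and with a shared seagull vertex.** Define

$$\Sigma_m=\int_k\frac{4\,p\cdot P(k)\cdot p}{k^{2m}D(p+k)}=(2D-4)j_m-j_{m-1}-D^2j_{m+1}.$$

Explicitly, $p\Sigma_1=2[(D-2)\theta+p]$ and $p\Sigma_2=-\theta-p(D-2)/D^2$. The vacuum graphs are $-\frac14\int\Sigma_1^2/D^2$ and $\frac3{16}\int\Sigma_1^2/p^2D$. For $\mathcal A$, replace $\Sigma_1^2$ by $-4\Sigma_1\Sigma_2$.

**6. Two seagull vertices.** The vacuum graph is $-\frac38\int B(c)\,w/ab$, where $w=d-1-\Delta/4ab$. At fixed $c$,

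$$\int\frac w{ab}=\big(\tfrac32-\tfrac52\epsilon\big)G,\qquad \int\frac{cw}{a^2b}=\tfrac52\epsilon G.$$

Hence $\mathcal A_6=\frac{15}4\epsilon X$.

**7. Two crossed gauge lines.** Put $a=k^2$, $b=q^2$ and

$$n_k=\sum_iD_i-4-a-2b-(D_2-D_1)(D_3-D_4)/a,$$

and define $n_q$ by $k\leftrightarrow q$. Let $Z_{lm}$ be $U_{lm}$ with numerator $n_kn_q$. The vacuum graph is $-Z_{11}/16$, and $\mathcal A_7=Z_{21}/4$. Cancelling propagators gives

$$\begin{aligned}
Z_{lm}={}&\int\frac{\mathcal R}{a^lb^m}+2V_{lm}-32T_{lm}-12(T_{l-1,m}+T_{l,m-1})+16U_{lm}\\
&+12(U_{l-1,m}+U_{l,m-1})+2(U_{l-2,m}+U_{l,m-2})+5U_{l-1,m-1}.
\end{aligned}$$

The contributions of the last terms of $n_k$ and $n_q$ are collected in

$$\mathcal R=-4(d-1)\Omega(c)\Big(\frac1a+\frac1b\Big)-2B(c)+\frac\Delta{2ab}\Big[\frac{2\Omega(c)}c-B(c)\Big].$$

By (10), (12) and (13), $\int\mathcal R/ab=u(8L+36)$ and $\int\mathcal R/a^2b=\frac{23}6u$.

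In units of $u$, the results are:

| Graph | Vacuum energy | $\mathcal A$ |
|---|---|---|
| 1 | $\frac12L+\frac23-\frac23\ell$ | $\frac1{60}+\frac2{15}\ell$ |
| 2 | $-\frac{11}4L-\frac{21}{16}$ | $\frac74L-\frac{47}{24}$ |
| 3 | $-\frac12+\frac{\pi^2}6$ | $-\frac56L+\frac{97}{36}-\frac{7\pi^2}{24}$ |
| 4 | $7+\frac{\pi^2}3$ | $-\frac{10}3$ |
| 5 | $-\frac32-\frac{\pi^2}2$ | $-\frac{15}8+\frac{\pi^2}2$ |
| 6 | $\frac94L+\frac{57}{16}$ | $-\frac{15}{16}$ |
| 7 | $-\frac12-3\ell+\frac{\pi^2}3$ | $\frac{25}8+\frac53\ell-\frac{\pi^2}2$ |

The last column sums to (17). The vacuum column sums to $\frac{89}{12}-\frac{11}3\ell+\frac{\pi^2}3$. Since $u=\frac12$, this is the constant of Braaten and Nieto [5] in (14), which checks the symmetry factors and the reduced numerators used for $\mathcal A$.

## Appendix B. Gauge corrections to the $A_0$ sunset

### B.1 Conversion graph

The $A_0$ loop joining $J_0$ to two gauge bosons is

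$$\int_p\frac{(2p+k)_i(2p+q)_j}{D(p)D(p+k)D(p+q)}-\delta_{ij}B(k-q).$$

It is transverse in both indices, so the projectors may be dropped. With $c=(k-q)^2$, its trace is

$$B(a)+B(b)-(d-2)B(c)-\big(4+\tfrac s2\big)C_0.$$

This is integrated against $1/abc$. There are two orderings of the currents and two contractions of the gauge lines, so

$$\Pi_f=-4N_2K_{22}\big[(4-d)X-4T_{111}-\tfrac32T_{11}\big],$$

which is (20).

### B.2 Self-energy and exchange graphs

Put a self-energy on an $A_0$ line of unit mass, and let the other $A_0$ line have mass $r$. Since $p\Sigma_1/D^2=-2\,\partial_p[(p\theta+1)/D]$, integration by parts gives

$$\mathcal S(r)=\Big\{\frac{p\Sigma_1}{D^2}\arctan\frac pr\Big\}=\frac2{1+r}+\frac{2r}{r^2-1}\ln\frac{1+r}2.$$

Here and below I use

$$\Big\{\frac{p\arctan(p/m)}{(p^2+x^2)(p^2+y^2)}\Big\}=\frac1{x^2-y^2}\ln\frac{m+x}{m+y}.$$

Next let a gauge boson of momentum $k$ pass between sunset lines of masses $m_1$ and $m_2$. The third line has mass $m_3$ and momentum $q$. Write this correction as $-T_1\!\cdot T_2\,\mathcal E(m_1,m_2;m_3)$, where $T_i$ are the generators on the two lines. If $D_i$ and $D_i'$ are their inverse propagators before and after the exchange, the numerator is

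$$D_1+D_1'+D_2+D_2'-2(m_1^2+m_2^2+q^2)-k^2-(D_1-D_1')(D_2-D_2')/k^2.$$

With $m_{ij}=m_i+m_j$ and $\sigma=m_1+m_2+m_3$, integrating term by term gives

$$\begin{aligned}
\mathcal E={}&2E(m_1;m_1,m_{23})+2E(m_2;m_2,m_{13})-2(m_1^2+m_2^2-m_3^2)\mathcal M\\
&-2E(0;2m_1,2m_2)-E(m_3;m_{12},m_{12})-1/\sigma.
\end{aligned}$$

Here $E(0;x,y)=x^{-1}\ln(1+x/y)+y^{-1}\ln(1+y/x)$, and $\mathcal M$ is the scalar integral with all six lines. The triangle rule applied to the gauge line gives

$$\mathcal M=\frac{m_{12}\ln(\sigma/2m_{12})}{2m_1m_2(m_{12}^2-m_3^2)}+\frac{\ln(\sigma/2m_2)}{2m_1(m_{13}^2-m_2^2)}+\frac{\ln(\sigma/2m_1)}{2m_2(m_{23}^2-m_1^2)}.$$

The full graph is infrared finite, so the massless limits can be taken directly:

$$\mathcal E(1,1;0)=\frac{\pi^2}3-\frac32-2\ell,$$

$$\mathcal E(1,0;r)=\frac{\pi^2}4-\Big(1+\frac1r\Big)\eta(r)+\frac1{1+r}-\frac2{r-1}\ln\frac{1+r}2.$$

If both $A_0$ lines belong to SU(2), they form a singlet. Then $T_1\cdot T_2=-N_2$ between them, and exchanges with the Higgs line cancel. Hence

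$$W_{22}=2\mathcal S(1)+\mathcal E(1,1;0).$$

If one line belongs to U(1), the triplet and the Higgs line form a doublet, so $T_1\cdot T_2=-N_2/2$. This case occurs twice in the sum over $\alpha$ and $\beta$. Hence

$$W_{21}=2\mathcal S(r)+\mathcal E(1,0;r),\qquad r=M'/M.$$

Restoring the factor $1/M$ gives (23).
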